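\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\OL{\mathcal{O}}
\def\La{\Lambda}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SO{\mathrm{SO}}
\def\Hom{\mathrm{Hom}}
\def\ad{\mathrm{ad}^0}
\def\Ug{U_{\mathrm{Global}}}
\def\Ul{U_{\mathrm{Local}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}

\begin{document}

\title{Rational Weights and Descent for\\ Nearly Ordinary Artin Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a Galois number field in which $p$ is totally split, and let $\rho$ be an irreducible, nearly ordinary, two-dimensional Artin representation of $K$. Calegari and Mazur deduced from their Strong Leopoldt Conjecture that $\rho$ can have a first order deformation with rational weights only in three situations: base change, CM, and even. We give a short proof of their theorem. The weights define finitely many vectors in $\ad(\rho)$. We show that, outside the even case, every complex conjugation respects the linear relations among these vectors, and we read off the descent from their span. The proof needs neither the classification of finite subgroups of $\PGL_2$ nor the decomposition of an induced representation.
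\end{abstract}

\section{Introduction}

Let $K$ be a finite Galois extension of $\Q$, let $p$ be a prime that is totally split in $K$, and put $E=\overline{\Q}_p$. Consider a continuous irreducible representation
$$\rho: G_K\longrightarrow \GL_2(E)$$
with finite image, nearly ordinary and distinguished at the primes above $p$. A nearly ordinary first order deformation of $\rho$ with fixed determinant has a weight at each $v|p$. It is called \emph{infinitesimally classical} if it is nontrivial and its weights are rational up to a common factor (see section~\ref{sec:def}). For modular representations of totally real fields, Hida families are a source of such deformations. The main theorem of Calegari and Mazur \cite[Theorems 1.2 and 5.2]{CM} says that over other fields they are exceptional.

\begin{theorem}\label{thm:main}
Assume the Strong Leopoldt Conjecture. If $\rho$ has an infinitesimally classical deformation, then at least one of the following is true.
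\begin{enumerate}
\item Some twist of $\rho$ by a character extends to a representation $\varrho$ of $G_k$, for a subfield $k\subseteq K$, such that either $k$ is totally real and $\varrho$ is odd, or $\varrho$ is even at some real place of $k$.
\item The representation $\rho$ has dihedral projective image, and its determinant character is the restriction to $G_K$ of the quadratic character of a CM extension $K'/K^+$, with $K^+\subseteq K$ totally real. Moreover, some prime of $K^+$ above $p$ splits in $K'$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks}:
\begin{enumerate}
\item As in \cite[\S6.2]{CM}, the character in the second case is the quadratic character occurring in $\ad(\rho)$, which is the determinant of the complementary plane. If the projective image is the Klein four-group there are three such characters, and the assertion concerns one of them.
\item Being distinguished is part of the setting in which these deformations are defined \cite[\S2.1 and \S5]{CM}. Our choice of $E$ costs no generality, because the Selmer group and its weight map commute with extension of scalars.
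\item The argument of \cite[\S5]{CM} is written for $\ad(\rho)$ unramified above $p$, and for dihedral groups $D_n$ with $n$ odd. Neither restriction is needed here.
\end{enumerate}

The only earlier proof that we know is the original one, in sections 4--6 and the appendix of \cite{CM}. It goes through the finite subgroups of $\PGL_2$ and their outer automorphisms, decomposes the induction of $\ad(\rho)$ to $\Q$, and bounds an eigenspace of complex conjugation in each constituent. Auxiliary involutions then produce an ideal to be compared with the global units. The dihedral case takes two further arguments. Later work has gone in other directions. Tangent spaces at odd Artin representations of totally real fields are computed by Bella\"{\i}che and Dimitrov \cite{BD}, Deo \cite{Deo}, and Betina, Deo and Fit\'e \cite{BDF}, while Childers \cite{Ch} generalizes the lifting construction of \cite[\S7]{CM}.

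We keep the framework of Calegari and Mazur: the spaces $Y$, $Y^{00}$ and $Z$ of section~\ref{sec:leo}, the use of the conjecture in dual form, the notion of an even involution, and the appeal to Tate's lifting theorem. What we need of this framework is proved below, with Tate's theorem quoted. Two observations replace the rest.

First, the decomposition group fixes the diagonal direction of a nearly ordinary deformation and acts nontrivially on the nilpotent direction. Its averaging idempotent therefore lets us move these two directions independently. This turns the conjecture into the vanishing of a $3\times3$ determinant (Proposition~\ref{prop:det}).

Second, the deformation itself supplies the descent. Its weights give vectors $\ell_w\in\ad(\rho)$, indexed by the places above $p$ of a splitting field. The determinant shows that, outside the even case, $\ell_w\mapsto\ell_{cw}$ extends to a linear map for every complex conjugation $c$. If the $\ell_w$ span a line we are in the CM case. If they span more, a twist of $\rho$ descends to a totally real field.

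The paper is arranged as follows. Section~\ref{sec:def} fixes notation, and section~\ref{sec:leo} extracts the one consequence of the Strong Leopoldt Conjecture that we use. Section~\ref{sec:desc} contains two lemmas of linear algebra. Theorem~\ref{thm:main} is proved in section~\ref{sec:proof}. In section~\ref{sec:comp}, which the proof does not use, we derive the Strong Leopoldt Conjecture from the weak $p$-adic Schanuel conjecture.

\section{Deformation Theory}\label{sec:def}

\subsection{Notation}

Let $V=E^2$ be the space of $\rho$, and let $W$ be the Lie algebra of its trace zero endomorphisms. Conjugation identifies $\PGL(V)$ with the group $\SO(W)$ of the trace form. We write $r$ both for the projectivization of $\rho$ and for the action of $G_K$ on $W$.

Choose a finite Galois extension $M/\Q$ containing $K$ such that $r$ factors through $H=\Gal(M/K)$. This is a normal subgroup of $G=\Gal(M/\Q)$. For a complex conjugation $c\in G$ and $u\in E[H]$, put $u^c=cuc\in E[H]$. Let $S$ be the set of places of $M$ above $p$. Since $p$ is totally split in $K$, the decomposition group $D_w\subseteq G$ of each $w\in S$ lies in $H$.

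The \emph{nearly ordinary} structure of $\rho$ is a family of lines $L_w\subset V$, for $w\in S$, with $L_{hw}=hL_w$ for $h\in H$. In particular $D_w$ fixes $L_w$. It is \emph{distinguished} when the local Galois group acts on $L_w$ and $V/L_w$ by different characters. As $\rho$ has finite image, $L_w$ then has a unique stable complement $L'_w$. In a basis adapted to $V=L_w\oplus L'_w$, put
$$t_w=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
n_w=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
W^0_w=Et_w\oplus En_w.$$
Let $F$ be the algebraic closure of $\Q$ in $E$. After conjugating $\rho$ we may assume that it has entries in $F$. Then $t_w$ and the line $En_w$ are defined over $F$.

\begin{lemma}\label{lem:basic}
Let $w\in S$ and $h\in H$.
\begin{enumerate}
\item We have $ht_w=t_{hw}$ and $hn_w\in En_{hw}$.
\item The group $D_w$ acts on $En_w$ by a nontrivial character, and $W^{D_w}=Et_w$.
\item The nilpotent elements of $W^0_w$ are the multiples of $n_w$.
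\item We have $W^H=0$, and $W$ has only finitely many $H$-submodules.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three parts are immediate from the matrices. By Schur's lemma, $W^H=0$ and each character occurs at most once in $\mathrm{End}(V)$. Since $\dim W=3$, the module $W$ is multiplicity free, which gives (4).
\end{proof}

\subsection{Infinitesimal weights}

First order deformations of $\rho$ with fixed determinant are classes $\xi\in H^1(K,W)$. Let $w\in S$ lie over the prime $v$ of $K$, and let $I_v\subset G_{K_v}=G_{\Q_p}$ be inertia and decomposition groups chosen compatibly with $w$. The class $\xi$ is \emph{nearly ordinary} if its image in $H^1(I_v,W/W^0_w)$ vanishes for every $w$. We need no condition away from $p$.

The equivariant projection $W\to Et_w\simeq E$, with $t_w\mapsto1$, turns $\xi|_{G_{K_v}}$ into a homomorphism $G_{\Q_p}\to E$. Its restriction to $\Z_p^\times$ under the Artin map is the \emph{weight} $\omega_v(\xi)\in\Hom(\Z_p^\times,E)$.

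\begin{definition}[{\cite[\S\S2.3--2.4]{CM}}]
A nonzero nearly ordinary class $\xi$ is {\bf infinitesimally classical} if there are $\kappa\in\Hom(\Z_p^\times,E)$ and $\lambda_v\in\Q$ such that $\omega_v(\xi)=\lambda_v\kappa$ for all $v|p$.
\end{definition}

We allow all the $\lambda_v$ to vanish. Fix such a class, and for $w$ above $v$ put
$$\ell_w=\lambda_vt_w\in W.$$
These vectors satisfy $h\ell_w=\ell_{hw}$ for $h\in H$.

\section{The Leopoldt Conjecture}\label{sec:leo}

\subsection{The strong form}

Let $U_w$ be the $p$-adic completion of $\OL_{M_w}^\times$, tensored over $\Z_p$ with $E$, and put
$$\Ul=\bigoplus_{w\in S}U_w,\qquad \Ug=\OL_M^\times\otimes E,\qquad \La=E[G].$$
For any complex conjugation $c\in G$, the unit theorem of Dirichlet and Herbrand gives an isomorphism of $G$-modules $(\OL_M^\times\otimes\Q)\oplus\Q\simeq\Q[G/\langle c\rangle]$. Hence
\begin{equation}\label{eq:units}
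\Ug\oplus E\simeq\La(1+c).
\end{equation}

Choose a place $w_0\in S$, put $D=D_{w_0}$, and choose a generator $\theta$ of the free rank one $E[D]$-module $U_{w_0}$. The map $a\mapsto a\theta$ identifies $\La$ with $\Ul$, and the image of $\Ug$ becomes a left ideal $I\subseteq\La$. For our fields $M$, $E$ and $F$, the conjecture of \cite[\S3.2]{CM} reads as follows.

\begin{conjecture}[Strong Leopoldt]\label{conj:sl}
For any choice of $w_0$ and $\theta$, the map $\Ug\to I$ is an isomorphism, and
$$\dim(I\cap T)\le\dim(J\cap T)$$
whenever $J$ is a left ideal of $\La$ isomorphic to $\Ug$ and $T$ is a right $E[D]$-submodule of $\La$ defined over $F$.
\end{conjecture}

\subsection{A consequence for deformations}

Let $Y$ be the space of functions $f:G\to W$ with $f(hg)=hf(g)$ for $h\in H$. We extend such functions linearly to $\La$, and let $\La$ act on $Y$ by $(af)(x)=f(xa)$. Define $\ell\in Y$ by $\ell(g)=\ell_{gw_0}$, and put
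$$Y^{00}=\{f\in Y: f(g)\in En_{gw_0}\text{ for all }g\in G\},\qquad Z=Y^{00}+E\ell.$$
These spaces are defined over $F$. For $d\in D$ we have $(df)(g)=(gdg^{-1})f(g)$, and $gDg^{-1}=D_{gw_0}$. By Lemma~\ref{lem:basic}(2), the space $Z$ is therefore $D$-stable, and the idempotent $e=|D|^{-1}\sum_{d\in D}d$ satisfies
\begin{equation}\label{eq:e}
eY^{00}=0,\qquad e\ell=\ell.
\end{equation}

\begin{proposition}\label{prop:kernel}
Assume Conjecture~\ref{conj:sl}. For every complex conjugation $c\in G$ and every $a\in\La$, the element $(1+c)a$ kills a nonzero vector of $Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: some nonzero $\phi\in Z$ vanishes on $I$.}
Restriction embeds $H^1(K,W)$ in $\Hom(G_M,W)^H$. By class field theory, $\xi$ thus gives a nonzero $H$-equivariant homomorphism from the id\`ele class group of $M$ to $W$. Its image is a torsion-free pro-$p$ group, so it kills the archimedean components and the local units away from $p$. Its restriction to $\prod_{w\in S}\OL_{M_w}^\times$ therefore kills $\OL_M^\times$, and this restriction is nonzero because the class group is finite. We obtain a nonzero $\phi\in\Hom_H(\La,W)=Y$ with $\phi(I)=0$.

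Since $\xi$ is nearly ordinary, $\phi(U_w)\subseteq W^0_w$. By norm compatibility of the local Artin map, the $t_w$-coordinate of $\phi|_{U_w}$ is $\lambda_v\,\kappa\circ \mathrm{N}_{M_w/\Q_p}$. For every $g$, the element $g\theta\in U_{gw_0}$ has the same norm as $\theta$. Hence $\phi-\kappa(\mathrm{N}\theta)\ell$ lies in $Y^{00}$, and $\phi\in Z$.

\smallskip
\emph{Step 2: for each left ideal $J\simeq\Ug$, some nonzero $f\in Z$ vanishes on $J$.}
By Lemma~\ref{lem:basic}(4) there is a linear form $\mu$ on $W$, defined over $F$, whose kernel contains no nonzero $H$-submodule. The space
$$T=\{x\in\La:\mu(f(x))=0\text{ for all }f\in Z\}$$
is a right $E[D]$-module defined over $F$. Since $\phi(\La)$ is a nonzero $H$-submodule of $W$, the linear form $\mu\circ\phi$ is nonzero. It vanishes on $I+T$, so the conjecture gives
$$\dim(J+T)\le\dim(I+T)<\dim\La.$$
Choose a nonzero linear form vanishing on $J+T$. As it vanishes on $T$, it equals $\mu\circ f$ for some $f\in Z$. Then $f(J)$ is an $H$-submodule of $W$ contained in $\ker\mu$, so $f(J)=0$.

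\smallskip
\emph{Step 3.}
Suppose that $a$ is invertible. By \eqref{eq:units} we can write $\La(1+c)a=J\oplus E\nu$, with $J\simeq\Ug$ and $\nu$ fixed by $G$. Take $f$ as in Step 2. We also have $f(\nu)\in W^H=0$, so $f$ vanishes on $\La(1+c)a$. This says that $(1+c)af=0$. Finally, non-injectivity of $(1+c)a:Z\to Y$ is a Zariski closed condition on $a$, and $\La^\times$ is Zariski dense in $\La$.
\end{proof}

\section{Descending Representations}\label{sec:desc}

By a theorem of Tate \cite[\S6]{Serre}, for any number field $k$, a continuous homomorphism $G_k\to\PGL_2(E)$ with finite image lifts to a continuous homomorphism $G_k\to\GL_2(E)$ with finite image. Two lifts of $r$ differ by a character. So if $H\subseteq N\subseteq G$ and $r$ extends to a homomorphism $N\to\SO(W)$, then a twist of $\rho$ descends to the fixed field $M^N$.

\subsection{Even complex conjugations}

\begin{definition}
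A complex conjugation $c\in G$ is {\bf even} if $r(h^c)=r(h)$ for all $h\in H$.
\end{definition}

The next proof adapts the familiar argument for comparing two linear maps that are proportional at every point; see \cite{BS} for general results of that kind.

\begin{lemma}\label{lem:basis}
Let $c$ be a complex conjugation that is not even, and let $w\in S$. There exist $u\in E[H]$ and $h\in H$ such that
$$\det(un_w,\ u^cn_{cw},\ ht_w)\ne0.$$
\end{lemma}

\begin{proof}
Write $n=n_w$, $n'=n_{cw}$ and $t=t_w$, and suppose that the determinant always vanishes. Taking $u=h$ shows that the nilpotent element $h^cn'$ lies in $W^0_{hw}$. By Lemma~\ref{lem:basic}(3),
$$h^cn'=\alpha(h)\,hn\qquad\text{for some }\alpha(h)\in E^\times.$$
Taking $u=h+k$, with $k\in H$, now gives
$$(\alpha(k)-\alpha(h))\det(hn,\ kn,\ ht)=0.$$
By Lemma~\ref{lem:basic}(3) again, $\alpha(h)=\alpha(k)$ whenever $hL_w\ne kL_w$. The orbit of $L_w$ has at least two elements because $\rho$ is irreducible, so $\alpha$ is constant.

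Thus $n'=\alpha n$, and $h^cn=hn$ for all $h$. It follows that $h^c(kn)=(hk)^cn=h(kn)$. So the Lie algebra automorphisms $r(h^c)$ and $r(h)$ agree on the orbit of $n$. This orbit contains two non-proportional nilpotent elements, which together with their bracket span $W$. Hence $c$ is even, a contradiction.
\end{proof}

\subsection{Real representations}

Fix a field isomorphism $E\simeq\C$ and a positive definite Hermitian form on $V$ invariant under $\rho$. The self-adjoint elements of $W$ form a Euclidean space $W_\R$ on which $H$ acts by rotations, and $W=W_\R\otimes\C$. The lines $L_w$ and $L'_w$ are orthogonal, since they carry different characters. Hence $t_w\in W_\R$. As $\lambda_v$ is rational, we also have $\ell_w\in W_\R$.

\begin{lemma}\label{lem:extend}
Let $H\subseteq N\subseteq G$, and let $X\subseteq W_\R$ be an $H$-stable real subspace of dimension at least two. If the action of $H$ on $X$ extends to a homomorphism $\tau:N\to\GL(X)$, then $r$ extends to a homomorphism $N\to\SO(W_\R)$.
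\end{lemma}

\begin{proof}
The positive definite operator $A=\sum_{g\in N}\tau(g)^*\tau(g)$ satisfies $\tau(g)^*A\tau(g)=A$ for $g\in N$. In particular it commutes with the orthogonal operators $\tau(h)$, $h\in H$. So $\sigma=A^{1/2}\tau A^{-1/2}$ is orthogonal and agrees with $\tau$ on $H$. The required extension is $\sigma\otimes\det\sigma$ if $\dim X=3$, and it is $\sigma\oplus\det\sigma$, acting on $X\oplus X^\perp$, if $\dim X=2$.
\end{proof}

\section{Infinitesimally Classical Deformations}\label{sec:proof}

We now assume Conjecture~\ref{conj:sl} and prove Theorem~\ref{thm:main}.

If $K$ is totally real, the first conclusion holds with $\varrho=\rho$. Otherwise no complex conjugation lies in $H$. If some complex conjugation $c$ is even, then $r$ extends to $H\rtimes\langle c\rangle$ by $c\mapsto1$. A twist of $\rho$ then descends to the fixed field of this group. At the real place defined by $c$, complex conjugation acts by a scalar $\pm1$, so the descended representation is even there. Again the first conclusion holds. We may therefore work under the following assumption.

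\begin{hypothesis}\label{hyp}
No complex conjugation in $G$ is even.
\end{hypothesis}

\subsection{A determinant identity}

\begin{proposition}\label{prop:det}
The vectors $\ell_w$ are not all zero. For every complex conjugation $c$, all $w,w'\in S$ and all $u\in E[H]$,
$$\det(un_w,\ u^cn_{cw},\ \ell_{w'}+\ell_{cw'})=0.$$
\end{proposition}

\begin{proof}
Take $w_0=w$ in section~\ref{sec:leo}. For $g\in G$, write $u_g=gug^{-1}\in E[H]$ and $c_g=gcg^{-1}$. Every $f\in Y$ satisfies
\begin{equation}\label{eq:eval}
((1+c)uf)(g)=f(gu)+f(gcu)=u_g\,f(g)+u_g^{c_g}\,f(c_gg).
\end{equation}
Apply Lemma~\ref{lem:basis} to $c_g$ and $gw$. It shows that $u_gn_{gw}$ and $u_g^{c_g}n_{c_ggw}$ are linearly independent for $u$ in a nonempty Zariski open subset of $E[H]$. The intersection of these finitely many subsets is dense, so it suffices to treat $u$ in the intersection. For such $u$, formula \eqref{eq:eval} shows that $(1+c)u$ is injective on $Y^{00}$.

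Choose $b\in G$ with $bw=w'$, and apply Proposition~\ref{prop:kernel} to
$$a=u(1-e)+be.$$
By \eqref{eq:e}, this element acts as $u$ on $Y^{00}$ and as $b$ on $\ell$. We obtain $f\in Y^{00}$ and $s\in E$ with $f+s\ell\ne0$ and
$$(1+c)uf+s(1+c)b\ell=0.$$
The injectivity just proved forces $s\ell\ne0$, which gives the first assertion. Evaluating at $1\in G$, we find
$$uf(1)+u^cf(c)+s(\ell_{w'}+\ell_{cw'})=0.$$
Since $f(1)\in En_w$, $f(c)\in En_{cw}$ and $s\neq0$, this is the required linear dependence.
\end{proof}

Let $B_c\subseteq W$ be the $E$-span of the vectors $\ell_w+\ell_{cw}$, for $w\in S$.

\begin{corollary}\label{cor:B}
The space $B_c$ contains no nonzero $H$-submodule of $W$.
\end{corollary}

\begin{proof}
Suppose that $P\subseteq B_c$ is one, and let $\pi:W\to P$ be an $H$-equivariant projection. As $P$ lies in the span of the $\ell_w$, some $\pi(\ell_w)$ is nonzero. This vector is fixed by $D_w$, so it is a multiple of $t_w$. Hence $ht_w\in P\subseteq B_c$ for every $h\in H$. By Proposition~\ref{prop:det} and linearity in the last column, $\det(un_w,u^cn_{cw},ht_w)=0$ for all $u$ and $h$. This contradicts Lemma~\ref{lem:basis}.
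\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For a complex conjugation $c$, consider the space
$$P=\Bigl\{\sum_{w\in S} a_w\ell_{cw}\ :\ a_w\in E,\ \sum_{w\in S} a_w\ell_w=0\Bigr\}.$$
Adding the two sums shows that $P\subseteq B_c$. The space $P$ is also $H$-stable, because
$$h\sum a_w\ell_{cw}=\sum a_w\ell_{c(h^cw)}\qquad\text{and}\qquad
\sum a_w\ell_{h^cw}=h^c\sum a_w\ell_w=0.$$
So $P=0$ by Corollary~\ref{cor:B}. In other words, $\ell_w\mapsto\ell_{cw}$ respects all linear relations.

Let $X\subseteq W_\R$ be the real span of the $\ell_w$. It is nonzero by Proposition~\ref{prop:det}. Let $N\subseteq G$ be generated by $H$ and all the complex conjugations, so that $K^+=M^N$ is the maximal totally real subfield of $K$. The rule
$$g\cdot\ell_w=\ell_{gw}$$
defines a linear map of $X$ for each of these generators $g$. It therefore defines an action of $N$ on $X$, which extends the action of $H$.

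\medskip
\emph{Suppose that $\dim X\ge2$.} By Lemma~\ref{lem:extend} and Tate's theorem, a twist of $\rho$ descends to $K^+$. The descended representation is either odd at every real place or even at some real place. This is the first conclusion.

\medskip
\emph{Suppose that $\dim X=1$.} Choose $w$ with $\ell_w\neq0$. Then $N$ acts on $X=\R t_w$ through a character $\eta:N\to\{\pm1\}$, and $\eta|_H\ne1$ since $W^H=0$. The group $H$ permutes the two eigenlines of $t_w$ according to $\eta|_H$. Thus $\rho$ has dihedral projective image, with determinant character $\eta|_H$.

For each complex conjugation $c$, the space $B_c$ lies in the $H$-stable line $Et_w$. Corollary~\ref{cor:B} gives $B_c=0$, that is, $\eta(c)=-1$. So the quadratic extension $K'/K^+$ cut out by $\eta$ is CM. Finally $D_w$ fixes $t_w$, so $\eta(D_w)=1$, and the prime of $K^+$ below $w$ splits in $K'$. This is the second conclusion. \qed

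\section{Complements}\label{sec:comp}

The weak $p$-adic Schanuel conjecture \cite[Conjecture 3.10]{CM} asserts that $p$-adic logarithms of nonzero algebraic numbers are algebraically independent whenever they are linearly independent over $\Q$. Together with the classical Leopoldt conjecture, it is shown in \cite[\S3.3]{CM} to imply Conjecture~\ref{conj:sl} for a special class of fields $M$. The implication holds in general. The method, which is to view the logarithms of a unit as a generic point, is standard; compare the non-vanishing results for regulators in \cite{BDF} and \cite[\S3.1]{Ma}.

\begin{proposition}\label{prop:schanuel}
The weak $p$-adic Schanuel conjecture implies Conjecture~\ref{conj:sl} for every finite Galois extension $M/\Q$.
\end{proposition}

\begin{proof}
Changing $\theta$ multiplies $I$ on the right by a unit of $E[D]$, which does not change $\dim I$ or $\dim(I\cap T)$. Let $j:M\to E$ be an embedding inducing $w_0$. The isomorphism
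$$\Ul\to\La,\qquad y\mapsto\sum_{g\in G}\log_pj\bigl((g^{-1}y)_{w_0}\bigr)\,g$$
is $G$-equivariant and carries $U_{w_0}$ onto $E[D]$. So we may use it to define $I$.

Fix a complex conjugation $c$. By the unit theorem there is a unit $\varepsilon$, fixed by $c$, whose conjugates span $\OL_M^\times\otimes\Q$. Its image $a\in\La$ generates $I$, and lies in the linear space
$$\mathcal{A}=\Bigl\{x=\sum x_gg\in\La\ :\ cx=x,\ \sum x_g=0\Bigr\}.$$
The dimension $m$ of $\mathcal{A}$ is the rank of $\OL_M^\times$. On $p$-adic units the kernel of $\log_p$ is torsion, so the coefficients of $a$ span a $\Q$-vector space of dimension $m$. By hypothesis they generate a field of transcendence degree $m$. Thus $a$ lies in no proper closed subvariety of $\mathcal{A}$ defined over $F$.

Consequently, for any subspace $T\subseteq\La$ defined over $F$, the rank of the map $\La\to\La/T$, $y\mapsto yx$, attains its maximum over $x\in\mathcal{A}$ at $x=a$. Left ideals $J\simeq\Ug$ exist by \eqref{eq:units}. Each has the form $\La x$, where $x$ corresponds to $\varepsilon$, and $x\in\mathcal{A}$ because $J$ has no trivial quotient. Hence $\dim(I+T)\ge\dim(J+T)$. The case $T=0$ shows that $\Ug\to I$ is an isomorphism. The general case then gives $\dim(I\cap T)\le\dim(J\cap T)$.
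\end{proof}

\noindent{\bf Remark}: The recent preprint \cite{ATG} quotes, from its reference 58, an asserted proof of this algebraic independence statement. We have not examined that proof, and nothing above relies on it. If it is correct, Proposition~\ref{prop:schanuel} makes Theorem~\ref{thm:main} unconditional.

\end{document}
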